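# Doubly exponential slowing down in the quantum East model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quantum East chain is dynamically arrested at low but non-zero density, in the thermodynamic limit and throughout its slow regime $s>0$. In any translation invariant state with excitation density $\rho$, a given bond behaves up to time $t$ as if it were cut, except with probability of order $\rho\ln(t/\rho)$. In equilibrium the relaxation time is at least $e^{c/\rho}$. This is doubly exponential in the inverse temperature, and far longer than in the classical East model. We also show that a domain of $M$ excitations spreads by at most order $M\ln t$, and that every dilute Fock state with $M$ excitations on a ring of $N$ sites retains local memory for a time $e^{cN/M}$. The proof is non-perturbative. It rests on almost conserved "walls" built from nested projections on local energies.

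*Introduction.*— Many-body localisation (MBL) [1] normally requires quenched disorder, and it remains unclear how much of it survives in translation invariant systems. An inhomogeneous configuration can act as its own disorder. A typical configuration, however, also contains rare hot regions, which have been argued to move and restore transport [2]. Arrest that lasts only for a very long time is called quasi-MBL [3] or asymptotic localisation. For certain bosonic models it has been established up to times given by any power of a small parameter [4].

Van Horssen, Levi and Garrahan [5] proposed the quantum East model as a candidate for disorder-free MBL. For coupling $s>0$, their simulations of short chains showed logarithmic spreading, memory of initial conditions, and relaxation times growing exponentially with size. Pancotti *et al.* [6] showed that the ground state is localised. From it they built approximate non-thermal eigenstates, and products of well separated blocks whose lifetime is exponential in the block length. Later studies were largely numerical [7], and large-coupling expansions have identified hierarchies of frozen states in related models [8]. These constructions use specially prepared states. They do not control thermal or random states of an infinite chain, which contain hot regions of every size.

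In this work we prove arrest for *every* translation invariant state of low density $\rho$, and for every $s>0$, up to times $e^{c/\rho}$. For the Gibbs state at large inverse temperature $\beta$ we obtain

$$\tau\ \ge\ e^{c/\rho}\ \ge\ \exp\!\big(c'\,e^{(1-e^{-s})\beta}\big).\tag{1}$$

By comparison, the classical East model has $\ln\tau\sim\ln^2(1/\rho)/(2\ln2)$ [9]. The same method bounds spreading, entanglement and memory for individual Fock states.

*Model.*— We consider

$$H=\sum_k h_k,\qquad h_k=n_k(1-g\sigma^x_{k+1}),\qquad g=e^{-s}<1,$$

where $n_k$ projects on an up spin. This is the Hamiltonian of Ref. [5] with $J=2$ and the chain reflected. Unless a ring is specified, the chain is infinite or open of any length, and missing sites count as down. The constants $c,C>0$ depend only on $s$ and may change from line to line.

For an interval $I$, let $M_I=\sum_{k\in I}n_k$ and $H_I=M_I-gV_I$, where $V_I$ sums $n_k\sigma^x_{k+1}$ over the bonds inside $I$. A *move* flips the right neighbour of an up spin. Thus $H_I$ conserves the position of the leftmost up spin in $I$, and a configuration admits at most $M_I$ moves in $I$.

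Define $\mu,\lambda>0$ by $\mu=(1-g)/2=1-g\cosh\lambda$. Let $f$ be a real function of the configuration that changes by at most one in a move, and put $W=e^{\lambda f}$. Then

$$\mu M_I\le \mathrm{Re}\,(WH_IW^{-1})\le 2M_I,\tag{2}$$

where Re denotes the Hermitian part. Indeed, the entries of $\mathrm{Re}(WV_IW^{-1})$ lie in $[0,\cosh\lambda]$ and vanish unless two configurations differ by a move. Now use $2|ab|\le|a|^2+|b|^2$. The same argument without $W$ gives $H_I\ge(1-g)M_I$.

We write $O(t)$ for Heisenberg evolution. Given a site $x$, we write $O^>(t)$ for evolution under $H_{(x,\infty)}$ alone. For a state $\omega$ we set $\|X\|_\omega^2=\omega(X^\dagger X)$. The symbols $\mathbb P_\omega$ and $\mathbb E_\omega$ refer to the outcome $\eta$ of measuring all the $n_k$.

*Classical mechanism for arrest.*— The stochastic East model draws excitations from a bath, so $M$ of them can reach a distance of order $2^M$ [10]. In a closed system energy has to be carried to where it is used. A better guide is the particle-conserving East model, where hopping requires another particle within distance $r$ to the left. There a dense region stops growing once it is diluted to density $1/(r+1)$ [11]. We borrow this criterion and define the *shielding length* of a site,

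$$R_x(\eta)=\inf_{d\ge1}\frac{d}{M_{(x-d,x]}(\eta)} .$$

Heuristically, tunnelling provides a range $r\sim\ln t$, so a site with $R_x\gg\ln t$ should not be reached. The difficulty is that $H$ conserves no particle number, and the local energies that replace it do not commute.

*Dynamical walls.*— All our results follow from one statement.

**Theorem 1.** *Let $r\ge2$ be an integer and $T=e^{\lambda r/14}$. For every site $x$ there is an operator $A$ with $\|A\|\le1$, supported on finitely many sites $\le x$, with two properties.*

*(a) If $|t|\le T$, and $O$ is supported in $(x,\infty)$ with $\|O\|\le1$, then*

$$\|(O(t)-O^>(t))A\|+\|n_x(t)A\|\le CT^{-2}.\tag{3}$$

*(b) For every state $\omega$,*

$$\|1-A\|_\omega^2\le C\,\mathbb E_\omega\, e^{-cR_x/r}.\tag{4}$$

To construct $A$ we use the Lieb–Robinson bound [12] in the following form. There is a $v\ge1$ such that deleting a term of $H$ at distance $d$ from the support of $O$ changes $O(t)$ by at most $C\|O\|e^{v|t|-d}$.

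Let $L=\lceil2vT\rceil$, and let $\Lambda=[a,x]$ be the part of the chain in $(x-L,x]$. Treating sites outside $\Lambda$ as down, define for $z\in\Lambda$

$$K_z=H_{[z,x]},\qquad E_z=\frac{\mu(x-z)}{8r},\qquad G_z=n_z\prod_{k=z-r}^{z-1}(1-n_k),$$

$$Q_z=G_z\,\mathbf 1(K_z>E_z),\qquad A_z=(1-Q_z)(1-Q_{z-1})\cdots(1-Q_a).$$

We set $A=A_x$ and $A_{a-1}=1$. The projector $G_z$ marks the start of a cluster of up spins. It commutes with $K_z$, so $Q_z$ is also a projector. It tests whether the energy between that cluster start and $x$ exceeds a linear budget. The $Q_z$ do not commute, and their order in $A$ matters.

*Tunnelling estimates.*— We combine exponential weights in the manner of Combes–Thomas and Agmon [13] with the operator equation of Davis and Kahan [14].

**Lemma 1.** *Let $K$ be a Hermitian matrix, $P=\mathbf 1(K\le E)$, $D$ a projector, and $W>0$ a matrix commuting with $D$. If $\mathrm{Re}(WDKDW^{-1})\ge(E+\gamma)D$ with $\gamma>0$, then*

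$$\|WDP\|\le\|WDK(1-D)\|/\gamma .$$

*Proof.* Let $\tilde K=WDKDW^{-1}$, acting on the range of $D$, and let $X=WDP$. Then $XK-\tilde KX=WDK(1-D)P$. Integrate the derivative of $e^{-\alpha\tilde K}Xe^{\alpha K}$ over $\alpha\ge0$, using $\|e^{-\alpha\tilde K}\|\le e^{-\alpha(E+\gamma)}$ and $\|Pe^{\alpha K}\|\le e^{\alpha E}$. ∎

For $y\le u$ in $\Lambda$ let

$$B_{y,u}=G_y\,n_u\prod_{y<k\le u}(1-G_k),\qquad P_y=\mathbf 1(K_y\le E_y).$$

The projector $B_{y,u}$ says that $u$ is up and that its cluster starts at $y$. Hence $\sum_{y\le u}B_{y,u}=n_u$. On the range of $B_{y,u}$, consecutive up spins in $[y,u]$ are at most $r$ apart. Let $Q_z'$ be $Q_z$ with the factor $1-n_{z-r}$ omitted.

**Lemma 2.** *Put $\delta=(8r/\mu)e^{\lambda-\lambda r/2}$. For $z\in\Lambda$ and $a\le y\le u=z-r-1$,*

$$\|B_{y,u}Q_z'P_y\|\le\delta .$$

*Also $\|B_{y,x}P_y\|\le\delta$ for every $y\in\Lambda$.*

*Proof.* For the first bound let $I=[y,z-1]$ and $\ell=|I|>r$. For a configuration on $I$, let $S$ count the sites of $I$ covered by the intervals $[k,k+r]$, where $k$ runs over the up spins. Then $S\le2rM_I$. A move changes $S$ by at most one, and it shifts the rightmost up spin by at most one site.

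Let $\mathcal D$ be the set of configurations on $I$ with $S\ge\ell/2$ and $\eta_{z-1}=0$. Let $f$ be the least number of moves needed to leave $\mathcal D$, capped at $r/2$. We apply Lemma 1 to $K_y$ with

$$D=\mathbf 1_{\mathcal D}\otimes\mathbf 1(K_z>E_z),\qquad W=e^{\lambda f}.$$

We have $K_y=H_I+K_z-gn_{z-1}\sigma^x_z$, and $D$ annihilates the last term. On $\mathcal D$ we have $M_I\ge\ell/(4r)$. Hence (2) gives

$$\mathrm{Re}(WDK_yDW^{-1})\ge\Big(E_z+\frac{\mu\ell}{4r}\Big)D=\Big(E_y+\frac{\mu\ell}{8r}\Big)D .$$

Only moves inside $I$ contribute to $DK_y(1-D)$, and they end at configurations with $f=1$. So $\|WDK_y(1-D)\|\le e^\lambda\ell$, and Lemma 1 yields $\|WDP_y\|\le8re^\lambda/\mu$.

On the range of $B_{y,u}Q'_z$ we have $S=\ell$ and $K_z>E_z$, and the rightmost up spin in $I$ is at most at $z-r$. Leaving $\mathcal D$ then takes at least $\min(\ell/2,r-1)\ge r/2$ moves. This range therefore lies in that of $D$, with $W=e^{\lambda r/2}$ on it. The first bound follows.

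For the second bound take $I=[y,x]$ and $\ell=|I|$. If $\ell\le r$, then $E_y<1-g$, so $n_yP_y=0$. If $\ell>r$, repeat the argument with $\mathcal D=\{S\ge\ell/2\}$ and $D=\mathbf 1_{\mathcal D}$, using $\mu\ell/(4r)\ge E_y+\mu\ell/(8r)$. ∎

*Conservation of walls.*— We now prove Theorem 1(a). Fix $z$ and put $u=z-r-1$. The terms $h_k$ with $k<u$ act on different sites from $Q_z$. Those with $u<k<z$ annihilate $Q_z$ from both sides, and $K_z$ commutes with $Q_z$. Thus $[H_\Lambda,Q_z]=0$ if $u<a$. Otherwise

$$[H_\Lambda,Q_z]=-g\,[\sigma^x_{u+1},1-n_{u+1}]\;n_uQ'_z ,$$

where the single-site commutator has norm one.

Insert $n_u=\sum_yB_{y,u}$. On the range of $B_{y,u}Q_z'$ a cluster starts at $y$, and none starts strictly between $y$ and $z$. The intermediate factors of $A_{z-1}$ therefore drop out exactly:

$$B_{y,u}Q'_zA_{z-1}=B_{y,u}Q'_zP_yA_{y-1}.$$

Likewise $B_{y,x}A=B_{y,x}P_yA_{y-1}$. By the Leibniz rule and Lemma 2,

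$$\|[H_\Lambda,A]\|\le L^2\delta,\qquad\|n_xA\|\le L\delta.\tag{5}$$

The errors from different clusters add rather than multiply. This is why hot regions of any size can be accommodated.

By the Lieb–Robinson bound we may remove the sites to the left of $\Lambda$, at a cost $Ce^{-vT}\le CT^{-2}$. We may also end the chain at a site $b>x$, since the estimates will be uniform in $b$. Then

$$H=H_0-gn_x\sigma^x_{x+1},\qquad H_0=H_\Lambda+H_{(x,b]} .$$

Put $U=e^{-iHt}$ and $U_0=e^{-iH_0t}$. For $|t|\le T$, (5) gives $\|n_xU_0A\|\le2TL^2\delta$. Duhamel's formula then gives

$$\|(U-U_0)A\|\le2T^2L^2\delta\le CrT^{-3}\le CT^{-2}.\tag{6}$$

These two estimates bound $\|n_x(t)A\|$. Since $O^>(t)$ commutes with $A$,

$$(O(t)-O^>(t))A=U^\dagger O(U-U_0)A+U^\dagger(U_0-U)A\,O^>(t).$$

With (6), this proves (3).

*Abundance of walls.*— For Theorem 1(b) we first show that

$$\mathbf 1(H_I\ge E)\le4e^{2\lambda}\,e^{\lambda(2M_I-E/2)}.\tag{7}$$

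This is trivial for $E<4$. Otherwise put $m=\lfloor E/4\rfloor$ and $P=\mathbf 1(H_I\ge E)$. Apply Lemma 1 to $-H_I$ with $D=\mathbf 1(M_I\le m)$ and $W=e^{\lambda(m-M_I)}$. By (2) we can take $\gamma=E/2$.

The matrix $WDH_I(1-D)$ connects only the sectors $M_I=m+1$ and $M_I=m$. It has at most $m+1$ non-zero entries, each of modulus $g$, in any row or column. Its norm is thus at most $m+1\le E/2$, and $\|WDP\|\le1$. Adding the contribution of $1-D$ gives $\|e^{-\lambda M_I}P\|\le2e^{-\lambda m}$, which implies (7).

Since $Q_z\le n_z\mathbf 1(K_z>E_z)$, it follows that

$$\sum_zQ_z\le\Phi:=C\sum_z n_z\,e^{\lambda(2M_{[z,x]}-E_z/2)},$$

and $\Phi$ is diagonal in the Fock basis. Let $R\ge R_x$ be the shielding length computed from the spins in $\Lambda$ alone, and let $\chi=\mathbf 1(R\ge128r/\mu)$. When $\chi=1$, the $j$th up spin counted leftwards from $x$ satisfies $x-z\ge jR-1\ge jR/2$. Hence

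$$\chi\Phi\le C\chi\sum_{j\ge1}e^{-\lambda\mu jR/(64r)}\le Ce^{-cR/r}.$$

Next we use an elementary quantum union bound (cf. [15]). The decomposition

$$(1-A_z)\psi=Q_z\psi+(1-Q_z)(1-A_{z-1})\psi$$

is orthogonal, so by induction $\|(1-A)\psi\|^2\le\sum_z\|Q_z\psi\|^2$. Apply this to $\chi\psi$, and use $\|1-A\|\le2$ on $(1-\chi)\psi$. The result is

$$(1-A)^\dagger(1-A)\le2\chi\Phi+8(1-\chi)\le Ce^{-cR/r}.$$

This proves (4) and completes the proof of Theorem 1. ∎

*Initial state dependence.*— We first apply Theorem 1 to individual Fock states. For $R\ge1$ and $t\ge0$ define

$$\varepsilon(R,t)=C\exp\!\Big[-\frac{cR}{\sqrt R+\ln(1+t)}\Big].$$

**Theorem 2.** *In a Fock state $\eta$ with $R_x(\eta)\ge R$, every $O$ supported in $(x,\infty)$ with $\|O\|\le1$ satisfies*

$$|\langle O(t)\rangle-\langle O^>(t)\rangle|\le\varepsilon(R,t).\tag{8}$$

*On a ring of $N$ sites, every Fock state with $M\ge1$ up spins contains an up spin $k$ such that $\langle n_k(t)\rangle\ge1-\varepsilon(N/M,t)$.*

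*Proof.* Take $r=2+\lceil\sqrt R+(14/\lambda)\ln(1+t)\rceil$. Then $T\ge t$ and $T^{-2}\le e^{-\lambda\sqrt R/7}$, so (3) and (4) give (8).

On the ring, choose $x$ to minimise the periodic partial sums of $\eta_k-M/N$, as in the cycle lemma [16]. Then $M_{(x-d,x]}\le dM/N$ for all $d$, and $\eta_{x+1}=1$. We take $R=N/M$ and $k=x+1$.

If $N>3L$, the Lieb–Robinson bound reduces the problem to an open chain. There (8) applies, with $n_k^>(t)=n_k$. If $N\le3L$, let $\Lambda$ be the whole ring cut after $x$. Then $H=H_\Lambda-gn_x\sigma^x_{x+1}$, and (4)–(6) hold as before with $H_0=H_\Lambda$. This Hamiltonian conserves $n_k$, which gives the claim. ∎

A translation invariant state on the ring with the same energy has density at most $M/[(1-g)N]$. Once $N/M$ exceeds a constant, therefore, *no* Fock state thermalises before a time $e^{cN/M}$. At fixed $M$ this is exponential growth with size, of the kind seen in Ref. [5]. At fixed filling it is a bound uniform in $N$.

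*Logarithmic bounds on spreading and entanglement.*— Consider an open chain of any length with $M$ up spins, all at sites $\le0$. Then $R_x\ge x/M$ for $x>0$. Let $X(t)$ be the position of the rightmost up spin, and let $O$ project on having an up spin beyond $x$. Equation (8) gives, for $x\ge M$,

$$\mathrm{Prob}[X(t)>x]\le\varepsilon(x/M,t).$$

With any prescribed probability less than one, the front is therefore within $O(M\ln(2+t))$ of the origin.

Next let $O$ project on the state that the right part would reach at time $t$ if it evolved alone. By (8), the true state has squared overlap at least $1-\varepsilon$ with a product state across the cut after $x$. Across a cut at distance $d$ from there, the Schmidt weights beyond the largest $2^d$ sum to at most $\varepsilon$. For an initial domain of $M$ adjacent up spins, the logarithm of the Schmidt rank across any cut is thus $O(M\ln(2+t))$, once an arbitrarily small fixed weight is discarded.

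*Relaxation at non-zero density.*— The energy that crosses the bond $(x,x+1)$ up to time $t$ is

$$\mathcal J(t)=\int_0^tj_x(t')\,dt',\qquad j_x=i[h_x,h_{x+1}].$$

**Theorem 3.** *Let $\omega$ be any translation invariant state of the infinite chain, with $\rho=\omega(n_0)>0$. For $t\ge2$ and $O$ as in Theorem 1,*

$$\|O(t)-O^>(t)\|^2_\omega\le C\rho\ln(t/\rho),\tag{9}$$

$$\omega\big(\mathbf 1(|\mathcal J(t)|>1/t)\big)\le C\rho\ln(t/\rho).\tag{10}$$

*Proof.* For a stationary sequence $\eta_k\ge0$ of mean $\rho$, the maximal ergodic theorem [17] states that $\mathbb P(\sup_dM_{(x-d,x]}/d>\alpha)\le\rho/\alpha$. Hence $\mathbb P_\omega(R_x<u)\le\rho u$, and (4) becomes

$$\|1-A\|^2_\omega\le C\rho r.\tag{11}$$

Take $r=2+\lceil(14/\lambda)\ln(t/\rho)\rceil$, so that $T\ge t/\rho$. Then (3) and (11) give (9).

Since $j_x=j_xn_x$, (3) also gives $\|\mathcal J(t)A\|\le Ct/T^2$. The square root of the left side of (10) is at most $\|1-A\|_\omega+t\|\mathcal J(t)A\|$, which proves (10). ∎

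Up to times $e^{c/\rho}$, with $c$ small, most bonds thus transmit almost no energy. The theorem covers the infinite temperature ensemble at filling $\rho$, as well as Gibbs states.

*Relaxation in equilibrium.*— Let $\omega$ now be the Gibbs state at inverse temperature $\beta$. It is unique, translation invariant and stationary, and it is the limit of finite-volume Gibbs states [18].

We use two observables. The first is the projector $\Pi_w$ on sites $1,\dots,w$ being down, with normalised autocorrelation

$$\phi_w(t)=\frac{\mathrm{Re}\,\omega(\Pi_w(t)\Pi_w)-\omega(\Pi_w)^2}{\omega(\Pi_w)-\omega(\Pi_w)^2}.$$

The second is the time-averaged occupation $\bar n_k(t)=t^{-1}\int_0^tn_k(t')\,dt'$. Its variance starts at $\rho(1-\rho)$ and tends to zero if density correlations decay.

**Theorem 4.** *For $\beta\ge\beta_0(s)$ we have $0<\rho\le Ce^{-(1-g)\beta}$, and*

$$\phi_w(t)\ge1-\frac{C\ln(t/\rho)}{w}\qquad\Big(t\ge2,\ \ 1\le w\le\frac1{4\rho}\Big),\tag{12}$$

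$$\omega(\bar n_k(t)^2)-\rho^2\ge c\rho\qquad(0<t\le e^{c/\rho}).\tag{13}$$

So (1) holds whether $\tau$ is defined by the decay of the empty-domain correlator at $w=\lfloor1/(4\rho)\rfloor$ or by the decay of the single-site plateau. We need one static fact. Let $F_j=n_j\prod_{k=1}^{j-1}(1-n_k)$.

**Lemma 3.** *For large $\beta$ we have $0<\rho\le Ce^{-(1-g)\beta}$, and $\omega(F_j)\ge c\rho$ for $1\le j\le1/(4\rho)$.*

*Proof.* We work in finite volume, with estimates that pass to the limit. Expanding the partition function in $g$ [19] gives a positive measure on $\beta$-periodic trajectories of moves, with weight $g^{\#\text{moves}}e^{-\int M}$. The configuration at time zero has the law $\mathbb P_\omega$.

Call a site *void* if it is down throughout. A *polymer* is the restriction of a trajectory to a maximal interval without void sites. Its leftmost site is always up. Weights factorise over polymers, and deleting a polymer leaves an allowed trajectory. The probability of seeing a polymer from a given family is therefore at most the total weight of that family.

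Let $\zeta_\ell$ be the total weight of polymers on $[1,\ell]$. Put $\theta=(1-\sqrt g)/2$, and compare with $H'=(1-\theta)M-\sqrt g\,V\ge\theta M$ on that interval. A weight for $H$ is the weight for $H'$ times $\exp(-\tfrac s2\#\text{moves}-\theta\int M)$. Every site of a polymer either flips at least twice or is always up. For $\beta\ge s/\theta$ this factor is thus at most $e^{-s\ell}$. By the min–max principle, for large $\beta$,

$$\zeta_\ell\le e^{-s\ell}e^{-\theta\beta}(1+e^{-\theta\beta})^{\ell}\le e^{-\theta\beta-s\ell/2}.$$

Fix $\ell_0=\lceil4\beta/s\rceil$ and let $Y(b)=\mathrm{Tr}\,(n_1e^{-bH_{[1,\ell_0]}})$. The constant trajectory with one up spin gives $Y(\beta)\ge e^{-\beta}$. For large $\beta$, min–max gives $Y(\beta/2)\le1$ and $Y(\beta)\le2e^{-(1-g)\beta}$. Convexity of $\ln Y$ then gives $-Y'(\beta)\le2Y(\beta)$.

We bound $\rho$ by summing over the polymers that put an up spin at the origin at time zero. Those of length at most $\ell_0$, translated and padded with void sites, are distinct trajectories contributing to $Y$. Hence

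$$\rho\le\mathrm{Tr}\big(n_1M_{[1,\ell_0]}e^{-\beta H_{[1,\ell_0]}}\big)+\sum_{\ell>\ell_0}\ell\zeta_\ell\le\frac{-Y'(\beta)}{1-g}+Ce^{-\beta}\le CY(\beta).$$

For the lower bound, consider the event that $j$ is always up while $0,\dots,j-1$ and $j+\ell_0$ are void. Its probability is $Y(\beta)$ times the probability that all of $[0,j+\ell_0]$ is void. The latter event fails only if a polymer covers $0$ or starts in $[1,j+\ell_0]$. Therefore

$$\omega(F_j)\ge Y(\beta)\Big[1-\sum_\ell\ell\zeta_\ell-(j+\ell_0)\rho\Big]\ge\tfrac12Y(\beta)$$

for large $\beta$ and $j\le1/(4\rho)$. The two displays and the bounds on $Y(\beta)$ prove the lemma. ∎

*Proof of Theorem 4.* Take $x=0$. The projectors $F_j$ and $\Pi_w$ commute with $H_{(0,\infty)}$. Since $1-\Pi_w=\sum_{j\le w}F_j$, Lemma 3 gives $cw\rho\le\omega(1-\Pi_w)\le1/4$. The variance of $\Pi_w$ is thus at least $cw\rho$. By stationarity, $1-\phi_w(t)$ equals $\|\Pi_w(t)-\Pi_w\|_\omega^2$ divided by twice this variance. Now (9) gives (12).

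For (13) take $r=\lceil\kappa/\rho\rceil$, with $\kappa$ a small constant. The $F_j$ are mutually orthogonal, so (11) gives $\sum_j\|F_j(1-A)\|_\omega^2\le C(\kappa+\rho)$. For small $\kappa$ and large $\beta$, some $j\le1/(4\rho)$ therefore satisfies

$$\|F_j(1-A)\|^2_\omega\le C(\kappa+\rho)\rho\le\omega(F_j)/16 .$$

Since $F_j$ commutes with $A$ and $n_j^>(t)F_j=F_j$, (3) gives $\|(\bar n_j-1)AF_j\|\le CT^{-2}$ for $t\le T$. As $T^{-2}\le e^{-\lambda\kappa/(7\rho)}\ll\rho$,

$$|\omega(\bar n_jAF_j)|\ge\omega(F_j)-|\omega(F_j(1-A))|-CT^{-2}\ge\omega(F_j)/2 .$$

By Cauchy–Schwarz, $|\omega(\bar n_jAF_j)|^2\le\omega(\bar n_j^2)\,\omega(F_j)$. Hence $\omega(\bar n_j^2)\ge\omega(F_j)/4\ge c\rho$. Subtracting $\rho^2$ and using translation invariance proves (13). ∎

*Conclusions and outlook.*— For every $s>0$, the infinite quantum East chain at low density is arrested for times exponential in the inverse density. The states covered include Gibbs states and random Fock states, with their hot regions. Local energy conservation limits the reach of a hot region to a multiple of its energy times $\ln t$. This makes the closed quantum system much slower than the classical glass model on which it is based.

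Two questions remain open. Our bounds on relaxation times are lower bounds, so they do not decide whether the chain eventually thermalises. They also require the density to lie below an $s$-dependent constant, and give no information on typical half-filled states, which were simulated in Ref. [5].

**References**

[1] R. Nandkishore and D. A. Huse, Annu. Rev. Condens. Matter Phys. **6**, 15 (2015).

[2] W. De Roeck and F. Huveneers, Phys. Rev. B **90**, 165137 (2014).

[3] N. Y. Yao, C. R. Laumann, J. I. Cirac, M. D. Lukin and J. E. Moore, Phys. Rev. Lett. **117**, 240601 (2016).

[4] W. De Roeck and F. Huveneers, Commun. Math. Phys. **332**, 1017 (2014); A. Bols and W. De Roeck, arXiv:1612.04731.

[5] M. van Horssen, E. Levi and J. P. Garrahan, Phys. Rev. B **92**, 100305 (2015), arXiv:1505.07089.

[6] N. Pancotti, G. Giudice, J. I. Cirac, J. P. Garrahan and M. C. Bañuls, Phys. Rev. X **10**, 021051 (2020).

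[7] M. Badbaria, N. Pancotti, R. Singh, J. Marino and R. J. Valencia-Tortora, arXiv:2407.12909; H. G. Menzler, M. C. Bañuls and F. Heidrich-Meisner, arXiv:2504.03458; A. Lazarides, arXiv:2605.00091.

[8] V. Marić, L. Paljk and L. Zadnik, arXiv:2510.03159.

[9] P. Sollich and M. R. Evans, Phys. Rev. Lett. **83**, 3238 (1999); D. Aldous and P. Diaconis, J. Stat. Phys. **107**, 945 (2002); N. Cancrini, F. Martinelli, C. Roberto and C. Toninelli, Probab. Theory Relat. Fields **140**, 459 (2008).

[10] F. Chung, P. Diaconis and R. Graham, Adv. Appl. Math. **27**, 192 (2001).

[11] P. Brighi, M. Ljubotina and M. Serbyn, arXiv:2210.15607; C. Wang and Z.-C. Yang, arXiv:2307.01993. See also A. Morningstar, V. Khemani and D. A. Huse, Phys. Rev. B **101**, 214205 (2020), and A. Shapira, arXiv:2608.13208.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele and R. Sims, Commun. Math. Phys. **265**, 119 (2006).

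[13] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton, 1982).

[14] C. Davis and W. M. Kahan, SIAM J. Numer. Anal. **7**, 1 (1970).

[15] J. Gao, Phys. Rev. A **92**, 052331 (2015).

[16] A. Dvoretzky and T. Motzkin, Duke Math. J. **14**, 305 (1947).

[17] K. Petersen, *Ergodic Theory* (Cambridge, 1983).

[18] H. Araki, Commun. Math. Phys. **14**, 120 (1969); O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997).

[19] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969).
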